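\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Tour}{tour}
\DeclareMathOperator{\Path}{path}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rectilinear Minimum-Bend Tours: Factor Two Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The \emph{Rectilinear Minimum-Bend Traveling Salesman} problem asks
  for a closed chain of horizontal and vertical segments that visits a
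  given set of points in the plane and has as few bends as possible.
  Stein and Wagner gave a $2$-approximation in 2001.  The problem is
  known to be NP-hard, but no better ratio has been found, and not even
  an approximation scheme has been ruled out.

  We show that it is NP-hard to approximate the problem within any
  constant factor below~$2$.  The same holds for paths, for cycle
  covers, and in every higher dimension.  Our reduction starts from the
  hardness of Uniform Sparsest Cut established in recent preprints of
  OpenAI and Bonnet.  Independently of these preprints, we obtain the
  same bound under the Small Set Expansion Hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

For many machines, changing direction costs more than moving straight
on.  A heavy vehicle or a cutting head has to slow down before every
turn and to accelerate afterwards.  This has led to the study of routing
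problems in which the number of turns takes the place of the
length~\cite{abdfms,bbdhv,sw}.  The most basic of them is the analogue
of the traveling salesman problem for a machine that moves parallel to
the coordinate axes.

There is a simple strategy for this problem: cover the points by as few
axis-parallel lines as possible, and sweep these lines back and forth.
About half of the segments of the resulting tour serve only to get from
one line to the next.  A better tour would use the vertical lines of the
cover to connect the horizontal ones and vice versa, which can save
almost a factor of two.  We prove that it is NP-hard to recognize
whether nearly all or nearly none of this saving is available.

\paragraph{Problem statement.}
A \emph{chain} is a sequence $q_0,\dots,q_m$ of points in the plane,
with $m\ge1$, in which any two consecutive points span a horizontal or
vertical segment of positive length.  These $m$ segments are the
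\emph{links} of the chain.  They may intersect each other.  A chain
\emph{covers} a point set~$P$ if every point of~$P$ lies on a link.  It
is a \emph{tour} if $q_0=q_m$ and any two cyclically consecutive links
are perpendicular.  A tour has as many bends as links.

In \textsc{Rectilinear Minimum-Bend Tour}, the input is a finite
set~$P$ of points with rational coordinates, and the task is to find a
covering tour with the minimum number of links.  We denote this number
by $\Tour(P)$.  In \textsc{Rectilinear Minimum-Link Path}, every
covering chain is feasible, and we denote the optimum by $\Path(P)$.

Some authors also allow a tour to reverse its direction on the spot, at
the price of one or two bends.  Under each of these conventions the
optimum lies between $\Path(P)$ and $\Tour(P)$.  Our reduction bounds
$\Tour(P)$ from above and $\Path(P)$ from below, so it applies to all of
them.

\paragraph{Previous and related work.}
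Let $\tau(P)$ be the minimum number of axis-parallel lines that
cover~$P$.  Computing it is a bipartite vertex cover problem and hence
takes polynomial time~\cite{hm}.  Clearly $\Path(P)\ge\tau(P)$.  A sweep
over the horizontal lines of an optimal cover, followed by a sweep over
the vertical ones, gives a chain with at most $2\tau(P)$ links.  This is
a $2$-approximation for paths.  Stein and Wagner~\cite{sw} gave a
$2$-approximation for tours.  They also showed that an additive error
of two can be achieved if no two points share a coordinate.

Kranakis et al.~\cite{kkm} and Bereg et al.~\cite{bbdhv} bounded the
number of links needed to cover a grid, and the latter gave a
constant-factor approximation in every fixed dimension.
Estivill-Castro et al.~\cite{ehs} considered the parameterized
complexity of the problem.  Jiang~\cite{jiang} proved NP-hardness
in~$\mathbb R^{10}$; see also Chitturi and Pai~\cite{cp}.  Closest to
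our work is that of Wang et al.~\cite{wtyfc}, who proved NP-hardness in
the plane.  They reduce from bipartite vertex cover with a separate
budget for each side, and we use the same source of difficulty.  To our
knowledge, neither a ratio below~$2$ nor any constant-factor hardness
was known in the plane.  If links may have arbitrary directions, there
is a logarithmic approximation~\cite{sw}, and hardness results are due
to Dumitrescu and Jiang~\cite{dj}.  In that setting, unlike ours,
covering the points by lines is already hard.

Vertex covers with few vertices on each side correspond to large
balanced bicliques in the bipartite complement.
Manurangsi~\cite{manurangsi} proved an essentially optimal gap for
balanced bicliques under the Small Set Expansion Hypothesis (SSEH) of
Raghavendra and Steurer~\cite{rs}.  Recently, OpenAI~\cite{openai}
showed that Uniform Sparsest Cut is NP-hard to approximate within any
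constant.  Bonnet~\cite{bonnet} and Rashkovits~\cite{rashkovits}
extracted from that reduction instances of bounded total weight, and
applied them to treewidth and to densest subgraphs, respectively.

\paragraph{Our contribution.}
We show that the approximation threshold of both \textsc{Rectilinear
Minimum-Bend Tour} and \textsc{Rectilinear Minimum-Link Path} is
exactly~$2$.

The first part of the proof is geometric (see
Section~\ref{sec:diamond}).  We arrange copies of the adjacency matrix
of a bipartite graph in the shape of a diamond.  Up to scaling and an
arbitrarily small relative error, the number of links needed for this
point set is the least number~$c$ such that the graph has a vertex cover
with at most~$c$ vertices on each side.  Combined with Manurangsi's
result, this already gives the threshold under SSEH.

In the second part we remove the hypothesis (see
Section~\ref{sec:covers}).  A product construction turns the gap for
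sparsest cut into the gap for vertex covers that we need.  This part
uses one result from the preprints~\cite{openai,bonnet} as a black box;
it is stated as Theorem~\ref{thm:cut}.  We combine the two parts in
Section~\ref{sec:tours}.  Finally, we extend the lower bound to cycle
covers, to objectives that also charge for length, and to higher
dimensions (see Section~\ref{sec:extensions}).

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$.  All our bipartite graphs $G=(L,R,E)$
have $|L|=|R|=n$ and $E\subseteq L\times R$.  A \emph{vertex cover} is a
pair $(X,Y)$ with $X\subseteq L$ and $Y\subseteq R$ such that $u\in X$
or $v\in Y$ for every $(u,v)\in E$.  The \emph{balanced cover number}
of~$G$ is
\[
  b(G)=\min\bigl\{\max\{|X|,|Y|\} \bigm| (X,Y)\text{ is a vertex cover of }G\bigr\}.
\]
Thus, $b(G)\le c$ if and only if there are a subset of~$L$ and a subset
of~$R$, each of size at least $n-c$, with no edge between them.

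\section{Structure of Tours in a Diamond}\label{sec:diamond}

Throughout this section, $G=(L,R,E)$ is a bipartite graph with at least
one edge, and $K$ is a positive integer.  We number the vertices of each
side by $1,\dots,n$.  For $i\ge1$ and $u\in[n]$, let
\[
  \co{i}{u}=(i-1)n+u .
\]
We call $i$ the \emph{level} of this coordinate.  Distinct pairs give
distinct positive integers, and a coordinate of higher level is larger
than any coordinate of lower level.

\begin{definition}\label{def:diamond}
  The \emph{diamond} of~$G$ of order~$K$ is the point set
  \[
    P(G,K)=\bigl\{(\pm\co{j}{v},\,\pm\co{i}{u}) \bigm|
      (u,v)\in E,\ i,j\ge1,\ i+j\le K+1\bigr\},
  \]
  where the two signs are chosen independently.
\end{definition}

Each vertex of~$L$ owns $2K$ rows of the diamond, and each vertex of~$R$
owns $2K$ columns.  The farther a row or column is from the origin, the
shorter is the part of it that contains points.  This allows us to
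connect the rows of any vertex of~$L$ by the columns of any vertex
of~$R$; see Fig.~\ref{fig:spiral}.

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=0.33]
    \draw[thick] (-9,1)--(7,1)--(7,-1)--(-7,-1)--(-7,3)--(5,3)--(5,-3)
      --(-5,-3)--(-5,5)--(3,5)--(3,-5)--(-3,-5)--(-3,7)--(1,7)--(1,-7)
      --(-1,-7)--(-1,9);
    \draw[thick,dashed] (-1,9)--(-9,9)--(-9,1);
    \foreach \ii/\jj in {1/1,1/2,1/3,2/1,2/2,3/1}{
      \foreach \sx in {-1,1}{
        \foreach \sy in {-1,1}{
          \fill ({\sx*2*\jj},{\sy*(2*\ii-1)}) circle (0.24);
          \filldraw[fill=white] ({\sx*(2*\jj-1)},{\sy*2*\ii}) circle (0.24);
    }}}
  \end{tikzpicture}
  \caption{The diamond of order~$3$ of the graph with edges $(1,2)$
    (black) and $(2,1)$ (white).  It is covered by the spiral of the
    pair $(1,1)$.  The two dashed links close the tour.}
  \label{fig:spiral}
\end{figure}

\begin{lemma}\label{lem:upper}
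  The diamond $P(G,K)$ is covered by a tour with $(4K+6)\,b(G)$ links.
\end{lemma}

\begin{proof}
  Let $c=b(G)$.  By adding vertices if necessary, we obtain a vertex
  cover $(X,Y)$ with $|X|=|Y|=c$.  We pair the vertices of~$X$ with
  those of~$Y$ arbitrarily and construct one chain for each pair
  $(u,v)$.  Let
  \[
    x_i=\co{K+2-i}{v}\quad(0\le i\le K+1),\qquad
    y_i=\co{i}{u}\quad(1\le i\le K+2).
  \]
  The \emph{spiral} of $(u,v)$ starts at $(-x_0,y_1)$.  In round
  $i=1,\dots,K+1$, it proceeds from $(-x_{i-1},y_i)$ through the points
  \[
    (x_i,y_i),\quad (x_i,-y_i),\quad (-x_i,-y_i),\quad (-x_i,y_{i+1}).
  \]
  Since $x_{i-1}>x_i$ and $y_{i+1}>y_i$, the four links of round~$i$
  contain the boundary of the rectangle
  $Q_i=[-x_i,x_i]\times[-y_i,y_i]$.

  Consider a point $p=(\pm\co{j}{v'},\pm\co{i}{u'})$ of the diamond.  If
  $u'=u$, then $j<K+2-i$ implies $\co{j}{v'}<x_i$, so $p$ lies on a
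  horizontal side of~$Q_i$.  If $v'=v$, let $i'=K+2-j$.  Then
  $x_{i'}=\co{j}{v}$, and $i<i'$ implies $\co{i}{u'}<y_{i'}$, so $p$
  lies on a vertical side of~$Q_{i'}$.  As $u'\in X$ or $v'\in Y$, some
  spiral covers~$p$.

  It remains to join the spirals in a cyclic order.  Each spiral has
  $4K+4$ links, of which the first is horizontal and the last is
  vertical.  It ends at a point $(-\co{1}{v},\co{K+2}{u})$, and the next
  spiral starts at a point $(-\co{K+2}{\tilde v},\co{1}{\tilde u})$.
  These points differ in both coordinates, and we connect them by a
  horizontal link followed by a vertical one.  Horizontal and vertical
  links alternate in the resulting closed chain, so it is a tour with
  $(4K+6)c$ links.
\end{proof}

The converse is less obvious, because a tour may treat the rows or
columns of a vertex differently from each other.  In fact, whatever $G$
is, the rows and columns of level at most $\lceil K/2\rceil$ cover the
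diamond.  So there is always a cover by about half of the rows and half
of the columns, and counting horizontal and vertical lines cannot give
the bound we want.  We count endpoints instead.  The idea is that a
level with few vertical links forces many horizontal links to reach out
to that level.

\begin{lemma}\label{lem:lower}
  Let $\mathcal S$ be a finite set of horizontal and vertical segments
  of positive length whose union contains $P(G,K)$.  Then at least
  $4K\,b(G)$ distinct points are endpoints of segments in~$\mathcal S$.
\end{lemma}

\begin{proof}
  Let $c=b(G)$.  The diamond is symmetric about the $y$-axis, so it
  suffices to find $2Kc$ endpoints in the open half-plane $x>0$.  For
  $j\in[K]$, let $Y_j$ be the set of all $v\in R$ such that the line
  $x=\co{j}{v}$ contains a vertical segment of~$\mathcal S$.  Let $s$ be
  the smallest level with $|Y_s|<c$, and let $s=K+1$ if there is no such
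  level.

  For every $j<s$ and every $v\in Y_j$, the line $x=\co{j}{v}$ contains
  two endpoints.  This gives at least $2c(s-1)$ endpoints in the strip
  $0<x\le(s-1)n$.  If $s=K+1$, we are done.

  Otherwise, let $X$ be the set of all $u\in L$ that have a neighbor
  outside~$Y_s$.  The pair $(X,Y_s)$ is a vertex cover.  Since
  $|Y_s|<c$, the definition of $b(G)$ yields $|X|\ge c$.  For each
  $u\in X$ we fix a neighbor $v_u\notin Y_s$, and we consider the points
  \[
    (\co{s}{v_u},\,\pm\co{i}{u}),\qquad u\in X,\quad 1\le i\le K+1-s .
  \]
  These are at least $2c(K+1-s)$ points of the diamond, and their
  $y$-coordinates are pairwise distinct.  By the choice of~$v_u$, none
  of them lies on a vertical segment of~$\mathcal S$.  Hence, each lies
  on a horizontal one.  The right endpoints of these horizontal segments
  are pairwise distinct and satisfy $x>(s-1)n$, so they have not been
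  counted before.  In total, we have found $2c(s-1)+2c(K+1-s)=2Kc$
  endpoints.
\end{proof}

The links of a chain with $m$ links have at most $m+1$ endpoints.  The
two lemmas therefore determine both optima almost exactly.

\begin{proposition}\label{prop:diamond}
  The diamond $P=P(G,K)$ satisfies
  \[
    4K\,b(G)-1\;\le\;\Path(P)\;\le\;\Tour(P)\;\le\;(4K+6)\,b(G).
  \]
\end{proposition}

\section{Hardness of Balanced Covers}\label{sec:covers}

In view of Proposition~\ref{prop:diamond}, we need a gap of almost two
for the balanced cover number.  For $0<\delta<1/4$, let
\textsc{Balanced Cover}$(\delta)$ be the problem of distinguishing
bipartite graphs with
\[
  b(G)\le(1/2+\delta)\,n\qquad\text{from those with}\qquad b(G)>(1-\delta)\,n .
\]
Manurangsi~\cite[Section~4]{manurangsi} showed that, assuming SSEH, it
is NP-hard for every $\delta>0$ to distinguish bipartite graphs that
contain $K_{(1/2-\delta)n,(1/2-\delta)n}$ from those that do not contain
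$K_{\delta n,\delta n}$.  After passing to the bipartite complement,
this is \textsc{Balanced Cover}$(\delta)$.  In this section, we derive
the same hardness without SSEH.

\subsection{The Source Problem}

For a subset $S$ of the vertex set~$V$ of a graph, let $\mu(S)=|S|/|V|$.
If the edges are weighted, let $w(S)$ be the total weight of the edges
with exactly one endpoint in~$S$.  We need the hardness of Uniform
Sparsest Cut~\cite{openai} with two additional properties: the total
weight is bounded, and the good cut is balanced.  This version is due to
Bonnet.  We have rescaled the weights by a constant and left the
numerical constants unspecified.

\begin{theorem}[OpenAI~\cite{openai}; Bonnet~{\cite[Lemma~3]{bonnet}}]\label{thm:cut}
  There is a constant $\beta>0$ such that, for every $C\ge1$, there is a
  constant~$W_0$ for which the following problem is NP-hard.  Given a
  graph with nonnegative rational edge weights of total weight at
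  most~$W_0$, distinguish the following two cases.
  \begin{compactenum}[(i)]
  \item Some vertex set $S$ satisfies $\beta\le\mu(S)\le1-\beta$ and
    $w(S)\le1$.
  \item Every vertex set $S$ satisfies $w(S)\ge C\mu(S)(1-\mu(S))$.
  \end{compactenum}
\end{theorem}

We first remove the weights.  Let $N=|V|$ and $W=\lceil W_0\rceil+1$.
We replace each edge of weight~$w$ by $\lceil wN^2\rceil$ parallel
edges.  The rounding adds less than $N^2$ in total, so there are at most
$WN^2$ edges.  We add loops until there are exactly $WN^2$ edges, and we
call the resulting multigraph~$H$.  Let $\cut(S)$ be the fraction of its
edges that join $S$ to $V\setminus S$.  Then
$w(S)\le W\cut(S)\le w(S)+1$, and the two cases become
\begin{compactenum}
\item[(Y)] some $S\subseteq V$ satisfies $\beta\le\mu(S)\le1-\beta$ and
  $\cut(S)\le2/W$;
\item[(N)] every $S\subseteq V$ satisfies
  $\cut(S)\ge(C/W)\,\mu(S)(1-\mu(S))$.
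\end{compactenum}

\subsection{The Graph of Boxes}

By decreasing $\delta$, we may assume that $1/\delta$ is an integer.  We
fix the constants
\[
  a=\Bigl\lceil\frac{10}{\delta\sqrt\beta}\Bigr\rceil,\qquad
  \theta=\frac{\delta}{4a^2},\qquad C=\frac5\theta .
\]
This value of~$C$ determines~$W$, and we then set $r=2W/\delta$ and
$k=a^2r^2$.  The numbers $1/\theta$, $r$ and $k$ are integers that
depend only on~$\delta$, and
\begin{equation}\label{eq:param}
  \theta k=\frac{\delta r^2}{4}=\frac{Wr}{2}.
\end{equation}

Let $\Omega$ be the following list of subsets of~$V$.  For each edge
of~$H$, it has one \emph{edge entry}, which is the set of endpoints of
that edge.  For each $v\in V$, it has $(1/\theta-1)WN$ \emph{vertex
entries} equal to~$\{v\}$.  Thus, a uniformly random entry is a
uniformly random edge with probability~$\theta$, and a uniformly random
vertex otherwise.

A \emph{box} is a $k$-tuple of entries of~$\Omega$, where entries at
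different positions of the list are regarded as different.  There are
$n=(WN^2/\theta)^k$ boxes.  For two $k$-tuples $A$ and~$B$ of nonempty
subsets of~$V$, let
\[
  \dist(A,B)=\bigl|\{i\in[k]\mid A_i\cap B_i=\emptyset\}\bigr| .
\]
This is the Hamming distance between the sets
$A_1\times\dots\times A_k$ and $B_1\times\dots\times B_k$ in~$V^k$.

\begin{definition}
  The \emph{box graph}~$G_H$ is the bipartite graph that has one copy of
  every box on each side, and in which a box~$A$ on the left is adjacent
  to a box~$B$ on the right if and only if $\dist(A,B)<r$.
\end{definition}

Since $k$ is a constant, $G_H$ can be constructed in polynomial time.
Its ingredients have precedents.  Manurangsi~\cite{manurangsi} obtains
his bipartite graph from the disjointness relation on a family of sets,
and Bonnet~\cite{bonnet} also works in a power of the sparsest-cut
instance.

\subsection{Analysis of the Two Cases}

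In case~(Y), we split the boxes according to the number of their entries
that lie in~$S$.  Only about $r$ entries of a box cross the cut, which
is much less than the standard deviation of this number.

\begin{lemma}\label{lem:yes}
  If $H$ satisfies (Y), then $b(G_H)\le(1/2+\delta)n$.
\end{lemma}

\begin{proof}
  Let $S$ be as in~(Y).  For a box~$B$, let $f(B)$ be the number of
  indices~$i$ with $B_i\subseteq S$, and let $g(B)$ be the number of
  indices~$i$ such that $B_i$ meets both $S$ and $V\setminus S$.  For a
  uniformly random box, both numbers are binomially distributed.

  Let $kp$ be the mean of~$f$ and let $\sigma^2=kp(1-p)$ be its
  variance.  Both $p$ and $1-p$ are at least
  $(1-\theta)\beta\ge\beta/2$, and one of them is at least $1/2$.
  Hence, $\sigma^2\ge a^2r^2\beta/4$, which gives $\sigma\ge5r/\delta$.
  The mean of~$g$ is $\theta k\cut(S)$, which is at most~$r$
  by~\eqref{eq:param}.  The variance of~$g$ is then at most~$r$ as well,
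  and Chebyshev's inequality yields $\Pr[g\ge2r]\le1/r\le\delta/2$.

  We define
  \[
    \cA=\{A\mid f(A)\le kp-3r \text{ and } g(A)<2r\},\qquad
    \cB=\{B\mid f(B)>kp\}.
  \]
  Let $A\in\cA$ and $B\in\cB$.  Exactly $f(A)+g(A)$ entries of~$A$
  meet~$S$.  Thus, at least $f(B)-f(A)-g(A)>r$ indices~$i$ satisfy
  $B_i\subseteq S$ and $A_i\cap S=\emptyset$.  It follows that
  $\dist(A,B)>r$, so no edge joins $\cA$ to~$\cB$.

  Let $\Phi$ be the standard normal distribution function.  By the
  Berry--Esseen theorem, $\Pr[f\le kp+z\sigma]$ differs from $\Phi(z)$
  by at most $1/\sigma\le\delta/5$ for every~$z$.  Moreover,
  $\Phi(-z)\ge1/2-z/2$ for $z\ge0$.  We obtain
  \[
    \frac{|\cB|}{n}\ge\frac12-\frac\delta5
    \qquad\text{and}\qquad
    \frac{|\cA|}{n}\ge\frac12-\frac{3r}{2\sigma}-\frac\delta5-\frac\delta2
    \ge\frac12-\delta .
  \]
  The complements of $\cA$ and $\cB$ form the required vertex cover.
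\end{proof}

In case~(N), we use that expansion is inherited by product spaces, a
principle that goes back at least to Bobkov and Houdr\'e~\cite{bh}.  All
we need is the Efron--Stein inequality~\cite[Theorem~3.1]{blm}: if $F$
is a bounded function of independent random variables $Z_1,\dots,Z_k$,
then $\Var F\le\sum_i\EE[\Var_iF]$, where $\Var_i$ is the variance
over~$Z_i$ with the other variables fixed.  We shrink the edge entries
of a box to single endpoints and then restore them gradually.  The
effect of restoring them is computed by differentiation, as in Russo's
formula~\cite{russo}.

\begin{lemma}\label{lem:no}
  If $H$ satisfies (N), then $b(G_H)>(1-\delta)n$.
\end{lemma}

\begin{proof}
  Suppose not.  Then there are sets $\cA$ and $\cB$ of at least
  $\delta n$ boxes each such that $\dist(A,B)\ge r$ for all $A\in\cA$
  and $B\in\cB$.  For a $k$-tuple~$Z$ of nonempty subsets of~$V$, let
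  \[
    F(Z)=\min\Bigl\{r,\ \min_{A\in\cA}\dist(A,Z)\Bigr\}\in\{0,\dots,r\}.
  \]

  For $t\in[0,1]$, we generate a random tuple~$Z$ as follows.  We draw a
  box~$B$ uniformly at random.  Independently for each edge entry
  of~$B$, we keep it with probability~$t$, and otherwise replace it by
  the singleton of a uniformly random endpoint.  Vertex entries are
  kept.  The sets $Z_1,\dots,Z_k$ are independent, and each has the
  distribution
  \[
    \nu_t=(1-\theta)\,\mu+\theta(1-t)\,\lambda_0+\theta t\,\lambda_1 .
  \]
  Here $\mu$ is the uniform distribution on singletons, $\lambda_1$ is
  the distribution of a random edge entry, and $\lambda_0$ is that of a
  random endpoint of a random edge.  Let $m(t)=\EE[F(Z)]$.  This is a
  polynomial in~$t$ with values in $[0,r]$ on $[0,1]$.  We show that
  $m'(t)\le-5r/4$ for all $t\in[0,1]$, which is a contradiction.

  \textbf{Step 1: The variance of $F$ is large.}  We always have
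  $\emptyset\ne Z_i\subseteq B_i$.  If $B\in\cA$, then $\dist(B,Z)=0$
  and hence $F(Z)=0$.  If $B\in\cB$, then $\dist(A,Z)\ge\dist(A,B)\ge r$
  for all $A\in\cA$ and hence $F(Z)=r$.  Each of these events has
  probability at least~$\delta$, so
  \begin{equation}\label{eq:var}
    \Var F\ \ge\ \delta\,m(t)^2+\delta\,(r-m(t))^2\ \ge\ \frac{\delta r^2}{2}.
  \end{equation}

  \textbf{Step 2: Each coordinate defines a cut.}  Fix an index~$i$ and
  all $Z_j$ with $j\ne i$.  Let $\varphi(T)$ be the value of~$F$ when
  $Z_i=T$.  Let $\varphi_0$ be the value obtained if coordinate~$i$ is
  ignored in the definition of~$\dist$.  That coordinate contributes $0$
  or~$1$ to each distance, so $\varphi$ takes only the values
  $\varphi_0$ and $\varphi_0+1$.  Moreover, a set meets $\{u,v\}$ if and
  only if it meets $\{u\}$ or $\{v\}$.  Therefore,
  \begin{equation}\label{eq:min}
    \varphi(\{u,v\})=\min\{\varphi(\{u\}),\varphi(\{v\})\}.
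  \end{equation}
  Let $S_i=\{v\in V\mid\varphi(\{v\})=\varphi_0\}$.  This set is
  determined by the $Z_j$ with $j\ne i$.

  \textbf{Step 3: These cuts are not too unbalanced on average.}  The
  variance of $\varphi$ under~$\mu$ is $\mu(S_i)(1-\mu(S_i))$, and
  $|\varphi-\EE_\mu\varphi|\le1$ everywhere.  Hence,
  \[
    \Var_iF\le\EE_{\nu_t}\bigl[(\varphi-\EE_\mu\varphi)^2\bigr]
    \le\mu(S_i)(1-\mu(S_i))+\theta .
  \]
  The Efron--Stein inequality, \eqref{eq:var} and~\eqref{eq:param} now
  give
  \begin{equation}\label{eq:sum}
    \sum_{i=1}^k\EE\bigl[\mu(S_i)(1-\mu(S_i))\bigr]
    \ \ge\ \frac{\delta r^2}{2}-\theta k\ =\ \frac{Wr}{2}.
  \end{equation}

  \textbf{Step 4: Restoring edges decreases $F$ quickly.}
  By~\eqref{eq:min}, the value of $\varphi$ on an edge is smaller by
  $1/2$ than the average of its values on the two endpoints if the edge
  joins $S_i$ to $V\setminus S_i$.  Otherwise, it equals this average.
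  Thus, $\EE_{\lambda_1}\varphi-\EE_{\lambda_0}\varphi=-\cut(S_i)/2$.
  The derivative of~$\nu_t$ with respect to~$t$ is
  $\theta(\lambda_1-\lambda_0)$.  We apply the product rule to
  $m(t)=\sum_ZF(Z)\prod_i\nu_t(Z_i)$, and then use (N)
  and~\eqref{eq:sum}:
  \[
    m'(t)=-\frac\theta2\sum_{i=1}^k\EE[\cut(S_i)]
    \ \le\ -\frac\theta2\cdot\frac CW\cdot\frac{Wr}{2}
    \ =\ -\frac{5r}{4}.\qedhere
  \]
\end{proof}

By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the box graph reduces the
problem of Theorem~\ref{thm:cut} to \textsc{Balanced Cover}$(\delta)$.

\begin{proposition}\label{prop:cover}
  \textsc{Balanced Cover}$(\delta)$ is NP-hard for every fixed
  $\delta\in(0,1/4)$.
\end{proposition}

\section{Hardness of Tours and Paths}\label{sec:tours}

We now put the two reductions together.  Recall that a point set on $h$
horizontal lines can always be swept with about $2h$ links.

\begin{proposition}\label{prop:gap}
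  For every fixed $\eps\in(0,1/2)$, the following problem is NP-hard.
  Given an integer~$h$ and a set $P\subset\mathbb Z^2$ that lies on $h$
  horizontal lines, distinguish the case $\Tour(P)\le(1+\eps)h$ from the
  case $\Path(P)\ge(2-\eps)h$.
\end{proposition}

\begin{proof}
  Let $K=\lceil5/\eps\rceil$ and $\delta=1/K$.  We reduce from
  \textsc{Balanced Cover}$(\delta)$.  We may assume that the given
  graph~$G$ has an edge, since otherwise the answer is known.  Let
  $P=P(G,K)$ and $h=2Kn$.  The set~$P$ has at most $4K^2n^2$ points, its
  coordinates are bounded by~$Kn$ in absolute value, and it lies on $h$
  horizontal lines.

  If $b(G)\le(1/2+\delta)n$, then Proposition~\ref{prop:diamond} gives
  \[
    \Tour(P)\le(4K+6)(1/2+\delta)n=(1+3\delta/2)(1+2\delta)h
    \le(1+5\delta)h\le(1+\eps)h .
  \]
  If $b(G)>(1-\delta)n$, then the same proposition and $\delta h\ge1$
  give
  \[
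    \Path(P)\ge4K(1-\delta)n-1=(2-2\delta)h-1\ge(2-3\delta)h\ge(2-\eps)h .
    \qedhere
  \]
\end{proof}

Given a constant $\rho<2$, choose $\eps$ such that
$\rho(1+\eps)<2-\eps$.  A $\rho$-approximation for tours or for paths
returns fewer than $(2-\eps)h$ links in the first case of
Proposition~\ref{prop:gap}, and at least $(2-\eps)h$ links in the
second.  This proves our main result.

\begin{theorem}\label{thm:main}
  It is NP-hard to approximate \textsc{Rectilinear Minimum-Bend Tour} or
  \textsc{Rectilinear Minimum-Link Path} within any constant factor
  smaller than~$2$.  In particular, the ratio of Stein and Wagner is
  optimal unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

Theorem~\ref{thm:cut} enters the proof only through
Proposition~\ref{prop:cover}.  If we use Manurangsi's result in its
place, we obtain Theorem~\ref{thm:main} under SSEH without relying
on~\cite{openai,bonnet}.

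\section{Extensions}\label{sec:extensions}

The instances of Proposition~\ref{prop:gap} remain hard under several
changes of the model.  We consider
\begin{inparaenum}[a)]
\item covering the points by several tours,
\item charging for length in addition to bends, and
\item point sets in higher dimensions.
\end{inparaenum}

\paragraph{Cycle covers.}
A common relaxation of tour problems with turn costs allows any number
of tours and minimizes their total number of bends~\cite{abdfms}.  A
family of tours has at least as many links as its links have distinct
endpoints.  Lemma~\ref{lem:lower} makes no assumption on connectivity,
so any such family that covers $P(G,K)$ has at least $4K\,b(G)$ links.
The upper bound of Lemma~\ref{lem:upper} still applies, and we obtain
the same gap.

\paragraph{Bends and length.}
Let the cost of a tour be its number of bends plus $\alpha$ times its
length, for a fixed $\alpha>0$.  The tour of Lemma~\ref{lem:upper} has
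at most $(4K+6)n$ links, each of length at most $2(K+2)n$.  We can
therefore shrink the diamond by a polynomial factor so that the length
of this tour contributes at most $1\le\eps h$ to its cost.  Scaling does
not affect the number of links needed.  The optimum is now at most
$(1+2\eps)h$ in the first case and at least $(2-\eps)h$ in the second.

\paragraph{Higher dimensions.}
We place $P$ in a coordinate plane of~$\mathbb R^d$.  A tour in that
plane remains feasible.  Conversely, we can project any axis-parallel
chain that covers~$P$ onto the plane and delete the links that become
points.  The result is a planar chain that covers~$P$ and has no more
links than before.  Hence, both bounds are preserved.

\begin{theorem}\label{thm:ext}
  Each of the following problems is NP-hard to approximate within any
  constant factor smaller than~$2$:
  \begin{compactenum}[a)]
  \item covering a planar point set by a family of tours with the
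    minimum total number of bends;
  \item covering a planar point set by a tour that minimizes the number
    of bends plus $\alpha$ times the length, for any fixed $\alpha>0$;
  \item covering a point set in $\mathbb R^d$ by an axis-parallel tour
    or path with the minimum number of links, for any fixed $d\ge2$.
  \end{compactenum}
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

We have determined the approximation threshold for rectilinear tours and
paths with few bends in the plane.  Unless $\mathrm P=\mathrm{NP}$, no
polynomial-time algorithm has a better constant ratio than the known
factor of~$2$.

Two questions remain.  First, the lines in our instances contain many
points, whereas a constant additive error is possible if every
axis-parallel line contains at most one point~\cite{sw}.  How does the
best ratio depend on the maximum number of points per line?  Second, for
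$d\ge3$ even covering by axis-parallel lines is NP-hard~\cite{hm}.  We
do not know whether the threshold for tours grows with the dimension.

\end{document}
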